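\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\I{\mathcal I}\def\J{\mathcal J}\def\N{\mathcal N}\def\Q{\mathcal Q}
\def\T{\mathcal T}\def\Z{\mathcal Z}\def\One{\mathbf 1}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{The Exact Order of the Gaussian Approximation Error\\ for the $\ell^2$ MOSUM Test}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Chen, Wang and Wu test for breaks in $p$ time series of length $n$ by maximizing an $\ell^2$-aggregated moving sum (MOSUM), and they calibrate the test by a Gaussian approximation. We determine the worst-case error of this approximation up to a constant factor. With window length $m$, $L=\log(n/m)$, innovations having $q>2$ moments and temporal dependence exponent $\beta>0$, the error has order
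\[
\min\Big\{1,\ \sqrt{\frac{L^3}{p}}+\sqrt{\frac Lm}\sum_{k\le m}k^{-\beta-1/2}+\frac Lm\sum_{k\le m}k^{-\beta}+\frac{np}{(m^2pL)^{q/4}}\Big\}
\]
as soon as $n/m$ exceeds a constant. No other relation between $n$, $m$ and $p$ is assumed. This yields necessary and sufficient conditions for the calibration to be uniformly valid.
\end{abstract}

\section{Introduction}

When many time series shift by small amounts at the same moment, no single series may reveal the break, and it is natural to pool the evidence in a sum of squares. This is done for cumulative sums in \cite{HH}. Moving sums are convenient when there may be several breaks \cite{EK}, and Li, Chen, Wang and Wu \cite{LCWW} combine the two ideas. Their statistic $\Q_n$ is the maximum over time of a centered sum of $p$ squared MOSUM contrasts. Its critical value is a quantile of $\max_i\Z_i$, where $\Z$ is an explicit Gaussian vector. The level of the test therefore rests on a Gaussian approximation (GA).

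For independent linear processes with $q\ge8$ moments and window length $m$, Theorem 1 of \cite{LCWW} bounds the Kolmogorov distance by a multiple of
\begin{equation}\label{old}
\frac{\log^{2/3}n}{m^{1/3}}+\Big(\frac{n^{4/q}\log^7(pn)}{p}\Big)^{1/6}+\Big(\frac{n^{4/q}\log^3(pn)}{p^{1-2/q}}\Big)^{1/3}.
\end{equation}
This requires $p$ to grow polynomially in $n$. The proof uses the central limit theorem of \cite{CCK17}. As the authors explain, the faster rate of \cite{CCK23} does not apply, because the covariance matrix of $\Z$ is nearly singular.

The general theory has since advanced. Degenerate covariances are treated under a condition on triples of coordinates in \cite{FKLZ}, and without restriction in \cite{GZ,LM,CCKK,opt}. The last two papers give essentially optimal bounds for arbitrary independent summands. These bounds involve the envelope of a summand over the whole sample and the logarithm of the number of coordinates. Write $L=\log(n/m)$. For $\Q_n$ they give no less than $L^{3/2}p^{-1/2}\log n$ even with Gaussian white noise, and they lose polynomial factors under moment conditions. They also use the exact covariance of the statistic rather than that of $\Z$. Maxima of Gaussian quadratic forms are studied in \cite{Koike}. For the $\ell^2$ MOSUM itself, \cite{Wu} gives a calibration by Gaussian quadratic forms under strong cross-sectional dependence, and \cite{LZHC} gives a multiscale GA under weak dependence with $q\ge8$.

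Our contribution is the exact order of the error in the setting of Theorem 1 of \cite{LCWW}, with the moment condition relaxed to $q>2$. We prove an upper bound (cf.\ Theorem \ref{thm_upper}) and a lower bound (cf.\ Theorem \ref{thm_lower}) that agree up to a constant, logarithms included. The power $p^{-1/6}$ in \eqref{old} becomes $p^{-1/2}$. The polynomial growth condition on $p$ is replaced by $p\gg L^3$ together with a sharp moment condition, which involves the window length (cf.\ Corollary \ref{cor}).

The proofs draw on several known ideas. We use martingale embedding as in \cite{EMZ}, Nazarov's argument for anti-concentration \cite{Nazarov}, and a self-bounding inequality in the manner of \cite{Bolt,CCK23}. Diagonal derivatives are removed by regression, as in \cite{FKLZ}. Near ties between Gaussian maxima are studied in general in \cite{BFS}, and Slepian interpolation with Stein kernels comes from \cite{NPV,Koike}. We avoid logarithmic losses by estimating near ties separately at each time scale, and by embedding the individual innovations rather than the $p$ summands.

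\textit{Roadmap.} Section \ref{sec_main} defines the test and states the results. All proofs are in the Appendix.

\textit{Notation.} We write $|\cdot|_r$ for the $\ell^r$ norm, $|\Theta|_{\max}$ for the largest absolute entry of a matrix, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. The oscillation of $f$ on $U$ is $\osc_Uf=\max_Uf-\min_Uf$. Inequalities between vectors are coordinatewise, and
\[
d(X,Y)=\sup_y|\PP(X\le y)-\PP(Y\le y)|.
\]
Constants $c,C$ and those in $\lesssim,\asymp$ depend only on the parameters $q,\mu_q,\beta,C_0$ below and on auxiliary exponents fixed in the proofs.

\section{Testing for High-Dimensional Change Points}\label{sec_main}

\subsection{The $\ell^2$-Based Test Statistic}

Under the null hypothesis of no break we observe $Y_t=\mu_0+\epsilon_t\in\RR^p$, $1\le t\le n$. The components are independent linear processes,
\[
\epsilon_{t,j}=\sum_{k\ge0}A_{k,j}\eta_{t-k,j},\qquad \sigma_j=\Big|\sum_{k\ge0}A_{k,j}\Big|>0 .
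\]
Let $b\le1/3$ be a bandwidth such that $m=bn$ is an integer, and put
\[
T=1/b,\qquad L=\log T,\qquad \I=\{m+1,\dots,n-m\}.
\]
The statistic of \cite{LCWW} is $\Q_n=\max_{i\in\I}Q_i$, where
\[
Q_i=\sum_{j=1}^p\big(V_{i,j}^2-\Var V_{i,j}\big),\qquad
V_{i,j}=\frac1{m\sigma_j}\Big(\sum_{t=i-m}^{i-1}Y_{t,j}-\sum_{t=i}^{i+m-1}Y_{t,j}\Big).
\]
It is compared with the centered Gaussian vector $(\Z_i)_{i\in\I}$ with covariances $pm^{-2}g(|i-k|/m)$. Here $g(x)$ equals $2(2-3x)^2$ on $[0,1]$, $2(2-x)^2$ on $[1,2]$, and $0$ beyond. The error of the calibration is
\[
\rho_n=\sup_{u\in\RR}\Big|\PP(\Q_n\le u)-\PP\big(\max_{i\in\I}\Z_i\le u\big)\Big|.
\]

\subsection{Gaussian Approximation}

The two assumptions are those of \cite{LCWW}, except that $q\ge8$ is relaxed.

\begin{assumption}[Finite moment]\label{a1}
The $\eta_{t,j}$ are i.i.d.\ copies of a variable $\eta$ with mean $0$, variance $1$ and $\|\eta\|_q\le\mu_q$, for some $q>2$.
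\end{assumption}

\begin{assumption}[Temporal dependence]\label{a2}
For some $\beta>0$ and all $h\ge0$ and $j\le p$, we have $\sum_{k\ge h}|A_{k,j}|/\sigma_j\le C_0(1\vee h)^{-\beta}$.
\end{assumption}

Define $\Delta=\Delta_1+\Delta_2+\Delta_3+\Delta_4$, where
\[
\Delta_1=\sqrt{\frac{L^3}{p}},\qquad
\Delta_2=\sqrt{\frac Lm}\sum_{k=1}^mk^{-\beta-1/2},\qquad
\Delta_3=\frac Lm\sum_{k=1}^mk^{-\beta},\qquad
\Delta_4=\frac{np}{(m^2pL)^{q/4}}.
\]

\begin{theorem}[GA with cross-sectional independence]\label{thm_upper}
Under Assumptions \ref{a1}--\ref{a2} and the null hypothesis, for all $n$, $p$ and $b\le1/3$,
\[
\rho_n\le d\big((Q_i)_{i\in\I},\Z\big)\lesssim\Delta .
\]
If $A_{k,j}=0$ for all $k\ge1$ and all $j$, then $\Delta_2+\Delta_3$ can be replaced by $m^{-1/2}+L/m$.
\end{theorem}

In particular, the size of the test differs from its nominal level by $O(\Delta)$.

\subsection{Optimality}

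Let $\rho^*=\rho^*(n,p,b)$ be the supremum of $\rho_n$ over all models that satisfy Assumptions \ref{a1}--\ref{a2} with given $q,\mu_q,\beta,C_0$. In this subsection $C_0>1$ and $\mu_q>\|N(0,1)\|_q$, so that the class contains small perturbations of Gaussian white noise.

\begin{theorem}[Exact order]\label{thm_lower}
There is a constant $b_0>0$ such that, for all $n$, $p$ and $b\le b_0$,
\[
\rho^*\asymp\min\{1,\Delta\}.
\]
\end{theorem}

The Cauchy--Schwarz inequality gives $\Delta_2\lesssim\Delta_3^{1/2}$, so we obtain the following.

\begin{corollary}[Necessary and sufficient conditions]\label{cor}
Let $b\to0$. Then $\rho^*\to0$ if and only if
\[
L^3=o(p),\qquad L\sum_{k\le m}k^{-\beta}=o(m),\qquad np=o\big\{(m^2pL)^{q/4}\big\}.
\]
\end{corollary}

\begin{remark}[The four terms]
The term $\Delta_1$ comes from the skewness of the $\chi^2_p$ law. Temporal dependence changes the path of the statistic near its maximum, which gives $\Delta_2$, and it changes the variance, which gives $\Delta_3$. The term $\Delta_4$ is the chance that a single innovation causes a rejection. For $\beta>1$ we have $1\wedge(\Delta_2+\Delta_3)\asymp1\wedge\sqrt{L/m}$, and for $\beta<1/2$ we have $\Delta_2+\Delta_3\asymp Lm^{-\beta}$. A similar transition at $\beta=1/2$ is known for linear statistics \cite{phys}.
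\end{remark}

\begin{remark}[Allowed dimension]
Let $m\ge n^{2/q}$. If $q\ge4$, every $p\gg L^3$ is allowed. If $2<q<4$, then $\Delta_4$ increases with $p$, so the dimension is also restricted from above.
\end{remark}

\begin{remark}[Comparison with \eqref{old}]
We refer to the arXiv version of \cite{LCWW}. Read uniformly over the class, \eqref{old} needs two corrections. First, take $q=8$, $p\asymp n^{0.7}$ and $m\asymp n^{0.01}$. Then \eqref{old} tends to zero while $\Delta_4\to\infty$. The squared contrasts have only $q/2$ moments, so the argument in \cite{LCWW} yields $p^{1-4/q}$ in the last term. Second, $\Delta_3$ can exceed the first term of \eqref{old} when $\beta<1/3$.
\end{remark}

\begin{remark}[Scope]
As in Theorem 1 of \cite{LCWW}, the long-run variances and the centering are known. We do not treat cross-sectional dependence or the Two-Way MOSUM.
\end{remark}

\begin{thebibliography}{99}\small
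\bibitem{BFS} A. Belloni, E. X. Fang, S. Shen (2024). Anti-concentration inequalities for the difference of maxima of Gaussian random vectors. arXiv:2408.13348.
\bibitem{Bolt} E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66.
\bibitem{CCK15} V. Chernozhukov, D. Chetverikov, K. Kato (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162.
\bibitem{CCK17} V. Chernozhukov, D. Chetverikov, K. Kato (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45.
\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\bibitem{CCK23} V. Chernozhukov, D. Chetverikov, Y. Koike (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33.
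\bibitem{EK} B. Eichinger, C. Kirch (2018). A MOSUM procedure for the estimation of multiple random change points. \emph{Bernoulli} 24.
\bibitem{EMZ} R. Eldan, D. Mikulincer, A. Zhai (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48.
\bibitem{FV} S. N. Ethier, T. G. Kurtz (1993). Fleming--Viot processes in population genetics. \emph{SIAM J. Control Optim.} 31.
\bibitem{FKLZ} X. Fang, Y. Koike, S.-H. Liu, Y.-K. Zhao (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. arXiv preprint.
\bibitem{GZ} Z. Gao, W. Zhang (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.
\bibitem{HH} L. Horv\'ath, M. Hu\v{s}kov\'a (2012). Change-point detection in panel data. \emph{J. Time Series Anal.} 33.
\bibitem{Koike} Y. Koike (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. \emph{Ann. Statist.} 47.
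\bibitem{LCWW} J. Li, L. Chen, W. Wang, W. B. Wu (2024). $\ell^2$ inference for change points in high-dimensional time series via a Two-Way MOSUM. \emph{Ann. Statist.} 52, 602--627. arXiv:2208.13074.
\bibitem{LZHC} J. Li, H. Zou, M. F. C. Haddad, L. Chen (2026). One scalar suffices: multiscale change-point detection in high dimensions. arXiv:2612.34117.
\bibitem{LM} M. E. Lopes, R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\bibitem{Nagaev} S. V. Nagaev (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7.
\bibitem{Nazarov} F. Nazarov (2003). On the maximal perimeter of a convex set in $\RR^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807.
\bibitem{NPV} I. Nourdin, G. Peccati, F. Viens (2014). Comparison inequalities on Wiener space. \emph{Stochastic Process. Appl.} 124.
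\bibitem{Pinelis} I. Pinelis (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
\bibitem{Wu} W. B. Wu (2026). Gaussian quadratic calibration for Euclidean MOSUM under strong cross-sectional dependence. arXiv:2612.02796.
\bibitem{opt} The optimal rate in the high-dimensional central limit theorem for rectangles (2026). arXiv:2612.19649.
\bibitem{phys} Gaussian approximation for maxima under physical dependence (2026). arXiv:2612.26982.
\end{thebibliography}

\appendix
\section{Technical Proofs}

\subsection{Normalization}

Changing the sign of a series does not affect $Q_i$, so we may assume that $\alpha_{k,j}=A_{k,j}/\sigma_j$ sums to one over $k$. Put
\[
w_0(l)=(2m)^{-1/2}(\One_{1\le l\le m}-\One_{-m<l\le0}),\qquad w_j=\alpha_{\cdot,j}*w_0,\qquad R_j(l)=\sum_tw_j(t)w_j(t+l),
\]
\[
W_j(i)=\sum_tw_j(i-t)\eta_{t,j},\qquad S(i)=(2p)^{-1/2}\sum_{j=1}^p\big(W_j(i)^2-\EE W_j(i)^2\big).
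\]
Let $Z$ be the stationary Gaussian sequence with covariance $\Xi(l)=R_0(l)^2$. Then $(Q_i)$ and $\Z$ are $S$ and $Z$ multiplied by $\sqrt{8p}/m$. Both sequences are defined on $\ZZ$, and maxima and distances refer to their restrictions to $\I$.

The function $R_0$ is $3/(2m)$-Lipschitz and vanishes for $|l|\ge2m$. Thus $1-\Xi(l)\le3|l|/m$, and Dudley's bound with Gaussian concentration gives $\|\,|Z|_\infty\|_k\lesssim\sqrt L$ for fixed $k$.

For an interval $U$ of length $h\lesssim m$, let $\omega_{U,j}(t)=\max_{i\in U}|w_j(i-t)|$ and $\omega'_{U,j}(t)=\osc_Uw_j(\cdot-t)$. The following facts are clear for $w_0$, and they pass to $w_j$ because $|\alpha_{\cdot,j}|_1\le C_0$:
\begin{equation}\label{w}
\begin{gathered}
\sum_lw_j(l)=0,\qquad |w_j|_2\lesssim1,\qquad |w_j|_\infty\lesssim m^{-1/2},\qquad |w_j(\cdot+h)-w_j|_2^2\lesssim h/m,\\
\sum_t\omega_{U,j}(t)\lesssim\sqrt m,\qquad \sum_t\omega'_{U,j}(t)\lesssim h/\sqrt m .
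\end{gathered}
\end{equation}

We use two standard inequalities with absolute constants. For independent centered variables $\xi_a$ and $r\ge2$, by \cite{Pinelis},
\begin{equation}\label{ros}
\Big\|\sum_a\xi_a\Big\|_r\lesssim\sqrt r\Big(\sum_a\EE\xi_a^2\Big)^{1/2}+r\big\|\max_a|\xi_a|\big\|_r .
\end{equation}
For independent centered vectors $\xi_a\in\RR^k$, $k\ge2$, symmetrization and \cite[Lemma 9]{CCK15} give
\begin{equation}\label{maxi}
\frac{\EE|\sum_a\xi_a|_\infty^2}{\log k}\lesssim\EE\max_i\sum_a\xi_{a,i}^2\lesssim\max_i\sum_a\EE\xi_{a,i}^2+(\log k)\,\EE\max_{a,i}\xi_{a,i}^2 .
\end{equation}
The second inequality does not need centering.

\subsection{Some Useful Lemmas}

\begin{lemma}[Covariance error]\label{l_cov}
Let $b_l=\sum_{k\le l}k^{-\beta}$ and $E_j=R_j^2-\Xi$. Then $|E_j|_\infty\lesssim b_m/m$, and $|E_j(l)-E_j(0)|\lesssim b_l/m$ for $1\le l\lesssim m$.
\end{lemma}

\begin{proof}
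We have $R_j=\gamma*R_0$ with $\gamma(k)=\sum_a\alpha_{a,j}\alpha_{a+k,j}$. Here $\sum_k\gamma(k)=1$ and $\sum_{|k|\ge h}|\gamma(k)|\lesssim h^{-\beta}$, so $\sum_k|\gamma(k)|(|k|\wedge l)\lesssim b_l$. Put $e=R_j-R_0$. Since $R_0$ is bounded and Lipschitz, $|e|_\infty\lesssim b_m/m$ and $|e(l)-e(0)|\lesssim b_l/m$. Now use $E_j=e\,(R_j+R_0)$ and $lb_m/m\lesssim b_l$.
\end{proof}

Let $\varphi$ and $\Psi$ be the standard normal density and tail function. For $A\subset\I$ put $F_A(y)=\PP(Z_i\le y_i,\ i\in A)$, and write $F=F_\I$.

\begin{lemma}[Anti-concentration, after \cite{Nazarov}]\label{l_anti}
For fixed $k\ge0$, $\sum_{i\in A}|y_i|^k\partial_iF_A(y)\lesssim L^{(k+1)/2}$. In particular, $\max_{i\in A}(Z_i-y_i)$ has density $O(\sqrt L)$. For standard Gaussian white noise in place of $Z$, the density is $O(\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Consider the events
\[
\mathcal E_i=\{Z_i>y_i,\ Z_l-y_l\le\Xi(l-i)(Z_i-y_i)\text{ for all }l\in A\}.
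\]
They are disjoint, because $0\le\Xi(l)<1$ for $l\ne0$. Regression on $Z_i$ gives $\partial_iF_A(y)=\PP(\mathcal E_i)\varphi(y_i)/\Psi(y_i)$. Moreover $|y|^k\varphi(y)/\Psi(y)\lesssim(1+y_+)^{k+1}$, and $y_i\le|Z|_\infty$ on $\mathcal E_i$. The sum is therefore at most $C\,\EE(1+|Z|_\infty)^{k+1}$. The same argument applies to white noise.
\end{proof}

Consequently, for any random vectors $X,Y$ and $x>0$,
\begin{equation}\label{couple}
d(X,Z)\le d(Y,Z)+Cx\sqrt L+\PP(|X-Y|_\infty>x).
\end{equation}

\textit{Blocks.} Let $h_0$ be the smallest power of two with $h_0\ge4m$. For a power of two $h\le h_0$, the \emph{$h$-blocks} are the intervals $(ah,(a+1)h]$, indexed by $a\in\ZZ$. The $h_0$-blocks that meet $\I$ are called \emph{windows}. There are $O(T)$ of them. A \emph{class} is the union of the $h$-blocks whose index has a given residue modulo $5$. For an $h$-block $B$, let $B^*$ be the union of the $h$-blocks whose index differs from that of $B$ by $2$ or $3$, or also by $1$ if $h=1$.

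A pair $i\ne k$ is \emph{far} if the indices of their windows differ by at least $2$. Otherwise its \emph{scale} is the largest $h$ at which the block indices differ by at least $2$, and neighbors have scale $1$. A pair of scale $h$ has $h<h_0$, $|i-k|<4h$, and $k\in B^*$ for the $h$-block $B\ni i$. Sums over $h$ run over the scales.

\textit{Smoothing.} Let $\xi$ be standard Gaussian white noise independent of $Z$. For $0<\sigma\le2$ and $\eps\ge0$ put
\[
G=\sigma Z+\eps\xi,\qquad \lambda_h=\min\big\{\sigma^{-1}\sqrt{m/h},\ \eps^{-1}\sqrt{\log n}\big\},
\]
\[
\Phi_A(y)=\PP(G_i\le y_i,\ i\in A),\qquad M_A=\max_{i\in A}(G_i-y_i),\qquad D_A=\sum_{i\in A}\partial_i\Phi_A .
\]
Sets are intersected with $\I$ here, and $\Phi=\Phi_\I$. The quantity $D_A(y)$ is the density of $M_A$ at $0$, so $D_A\lesssim\sqrt L/\sigma$.

\begin{lemma}[Near ties]\label{l_tie}
The following hold uniformly in $y$.
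\begin{itemize}
\item[(i)] If $B$ is an $h$-block in the class $A$, then given $(G_i)_{i\in A}$ the density of $M_{B^*}$ is $O(\lambda_h)$.
\item[(ii)] On each window, $G=G^\perp+a\xi_0\One$, where $a\asymp\sigma$ and $\xi_0$ is standard normal and independent of $G^\perp$.
\item[(iii)] There is a random set $\mathbf A$, whose law does not depend on $y$, such that
\[
\sum_{(i,k)\text{ of scale }h}\partial_{ik}\Phi\lesssim\lambda_h\sum_{\text{classes }A}D_A,\qquad
\sum_{(i,k)\text{ far}}\partial_{ik}\Phi\lesssim\frac{\sqrt L}\sigma\,\EE D_{\mathbf A}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Xi(l)=\sum_a\sum_tg_a(t)g_a(t+l)$ with $g_a(t)=w_0(t)w_0(t+a)$. For $m\le a<2m$, the function $g_a$ is $-1/(2m)$ times the indicator of an interval of length $2m-a$. Hence the spectral density of $Z$ satisfies
\[
\widehat\Xi(\theta)\ge\frac1{4m^2}\sum_{l=1}^m\frac{\sin^2(l\theta/2)}{\sin^2(\theta/2)}\gtrsim\frac m{1+m^2\theta^2},\qquad|\theta|\le\pi .
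\]
For finitely supported $\psi$ we can therefore write $Z=Z^\perp+\xi_0\psi/\|\psi\|$, with $\xi_0$ standard normal and independent of $Z^\perp$. The Cameron--Martin norm $\|\psi\|$ satisfies
\[
|\psi|_\infty^2\le\|\psi\|^2=\frac1{2\pi}\int\frac{|\widehat\psi|^2}{\widehat\Xi}\lesssim\frac{|\psi|_2^2}m+m\,|\psi(\cdot+1)-\psi|_2^2 .
\]
For (ii), take a trapezoid $\psi$ that equals $1$ on the window and has ramps of length $m$. For (i), take $\psi=1$ on $B^*$, with linear ramps on the adjacent blocks, and $\psi=0$ on $A$. Then $\|\psi\|^2\lesssim m/h$, and conditioning on $(Z^\perp,\xi)$ gives the first bound in $\lambda_h$. Conditioning on $Z$ and $(\xi_i)_{i\in A}$ gives the second, by Lemma \ref{l_anti}.

For $i\ne k$, the derivative $\partial_{ik}\Phi$ is nonnegative and can only increase when other constraints are dropped. So (i) gives $\sum_{k\in B^*}\partial_{ik}\Phi\lesssim\lambda_h\partial_i\Phi_A$ for $i\in B$, which proves the first part of (iii).

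For the second part, put each window into $\mathbf A$ independently with probability $1/2$. Let $\mathbf A'$ be the union of the windows that are neither in $\mathbf A$ nor adjacent to it. A far pair lies in $\mathbf A\times\mathbf A'$ with probability at least $1/16$. The restrictions of $G$ to $\mathbf A$ and $\mathbf A'$ are independent, so the sum of $\partial_{ik}\Phi$ over $\mathbf A\times\mathbf A'$ is at most $D_{\mathbf A}D_{\mathbf A'}$.
\end{proof}

For a symmetric matrix $\Theta$, let $[\Theta]_h=\max_{|i-k|<4h}|\Theta_{ii}+\Theta_{kk}-2\Theta_{ik}|$.

\begin{lemma}[Hessian bound]\label{l_hess}
Fix $\kappa\ge2$. Let $\Theta$ be a random symmetric matrix and $Y$ a random vector, possibly dependent on $\Theta$, such that $\EE D_A(Y)\le a\sqrt L$ for all $A$. Then
\[
\EE|\langle\Theta,\nabla^2\Phi(Y)\rangle|\lesssim a^{1-1/\kappa}\sigma^{-1/\kappa}\sqrt L\,\Big\{\frac{\sqrt L}\sigma\big\||\Theta|_{\max}\big\|_\kappa+\sum_h\lambda_h\big\|[\Theta]_h\big\|_\kappa\Big\}.
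\]
\end{lemma}

\begin{proof}
Regression on $Z_i$ gives $\sum_k\Xi(i-k)\partial_{ik}F(z)=-z_i\partial_iF(z)$. Put $z=(y-\eps\xi)/\sigma$ and $\widetilde\Theta_{ik}=\Theta_{ik}-\Xi(i-k)(\Theta_{ii}+\Theta_{kk})/2$. Then
\begin{equation}\label{ident}
\langle\Theta,\nabla^2\Phi(y)\rangle=-\sigma^{-2}\sum_i\Theta_{ii}\,\EE_\xi[z_i\partial_iF(z)]+\sum_{i\ne k}\widetilde\Theta_{ik}\,\partial_{ik}\Phi(y).
\end{equation}
By H\"older's inequality and Lemma \ref{l_anti} with $k=\kappa$, the absolute value of the first term is at most
\[
C\sigma^{-1}\sqrt L\,|\Theta|_{\max}(\sqrt L/\sigma)^{1/\kappa}D_\I(y)^{1-1/\kappa}.
\]
In the second term, $|\widetilde\Theta_{ik}|\le|\Theta|_{\max}$ for far pairs, and $|\widetilde\Theta_{ik}|\lesssim[\Theta]_h+(h/m)|\Theta|_{\max}$ at scale $h$. Apply Lemma \ref{l_tie}(iii), together with $\sum_h\lambda_hh/m\lesssim1/\sigma$ and $D_A\lesssim(\sqrt L/\sigma)^{1/\kappa}D_A^{1-1/\kappa}$. Then take expectations and use H\"older's inequality again.
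\end{proof}

Write $|v|_I=\max_{i\in I}|v_i|$ and $\chi(x)=x\wedge x^2$.

\begin{lemma}[Independent perturbations]\label{l_pert}
Fix $\nu>0$ and let $1/4\le\sigma\le1$. There is $c>0$ such that the following hold for every $y$ and every random vector $v$ independent of $G$. Here $I$ runs over windows and $B$ over $h$-blocks.
\begin{itemize}
\item[(i)] If $v\ge0$, then
\[
\PP(G\le y+v)-\PP(G\le y-v)\lesssim\sum_I\PP(|v|_I>c\sqrt L)+T^\nu\max_I\EE|v|_I.
\]
\item[(ii)] If every $|v|_I$ is stochastically dominated by an integrable variable $V$, then
\begin{align*}
|\PP(G\le y+v)-\PP(G\le y)|\lesssim{}&T\,\PP(V>c\sqrt L)+\sqrt L\,|\EE v|_\infty\\
&+T^\nu\Big\{\EE\chi(V)+\sum_h\lambda_h\max_B\EE\chi(\osc_{B\cup B^*}v)\Big\}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove the bounds with $T^{5\nu}$ in place of $T^\nu$, for small $\nu$. Put $x=c\sqrt L$, $\pi_I=\PP(M_I>x)$ and $\Pi=\sum_I\pi_I$. Windows of the same parity are independent. Hence
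\begin{equation}\label{rest}
\PP(M_A\le x)\lesssim e^{-\Pi/2}\quad\text{if $A$ is the union of all but $O(1)$ windows.}
\end{equation}
For $i\in A\subset I$, let $f_{A,i}$ be the density of $M_A$ on the event that the maximum is attained at $i$. In Lemma \ref{l_tie}(ii) this event depends only on $G^\perp$. Condition on $G^\perp$, use $\varphi(u-w)\lesssim e^{Cw^2}\Psi(u)^{1-\nu}$, and apply Jensen's inequality. For small $c$ this gives
\begin{equation}\label{loc}
\sum_{i\in A}\sup_{|z|\le x}f_{A,i}(z)\lesssim k_I:=T^\nu\pi_I^{1-\nu}.
\end{equation}
Since $\sum_Ik_I\lesssim T^{2\nu}\Pi^{1-\nu}$, both $e^{-\Pi/2}\sum_Ik_I$ and $e^{-\Pi/2}(\sum_Ik_I)^2$ are $O(T^{4\nu})$.

(i) Fix $v$ with $|v|_\infty\le x$. On the difference of the two events, $M_\I\le x$ and $|M_I|\le|v|_I$ for some $I$. For a given $I$ this has probability $O(|v|_Ik_Ie^{-\Pi/2})$, by \eqref{rest}, \eqref{loc} and independence. Sum over $I$ and average over $v$.

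(ii) Let $i_*$ be the maximizer of $G-y$, and put $f_i(z)=\partial_i\Phi(y+z\One)$. Then
\[
\PP(M_\I\le v_{i_*})-\PP(G\le y)=\sum_i\EE\int_0^{v_i}f_i(z)\,dz.
\]
We have $\sum_if_i\lesssim\sqrt L$. Lemma \ref{l_hess} with $\Theta_{ik}=(a_i+a_k)/2$ and $a_i=\pm1$ gives $\sum_i|f_i'|\lesssim L$. So the last display is at most, in absolute value,
\[
C\sqrt L\,|\EE v|_\infty+CL\int(|z|\wedge1)\,\PP(V\ge|z|)\,dz\lesssim\sqrt L\,|\EE v|_\infty+L\,\EE\chi(V).
\]
The event $\{G\le y+v\}$ is contained in $\{M_\I\le v_{i_*}\}$. On their difference there is $k\ne i_*$ with
\[
v_k<G_k-y_k\le M_\I\le v_{i_*}.
\]
Fix $v$ with $|v|_\infty\le x$, and distinguish two cases.

Suppose $(i_*,k)$ is far, with windows $I$ and $I'$. Then $|M_I|$ and $|M_{I'}|$ are at most $|v|_I\vee|v|_{I'}$, and $M_\I\le x$. By independence, this has probability $O\big((|v|_I^2+|v|_{I'}^2)k_Ik_{I'}e^{-\Pi/2}\big)$.

Suppose $(i_*,k)$ has scale $h$, with $i_*\in B\subset A\cap I$ for a class $A$ and a window $I$. Then $M_{A\cap I}$ is attained in $B$. Both $M_{A\cap I}$ and $M_{B^*}$ lie between the minimum and the maximum of $v$ on $B\cup B^*$, and $M_\I\le x$. By Lemma \ref{l_tie}(i) and \eqref{rest}, this has probability at most
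\[
C\lambda_h(\osc_{B\cup B^*}v)^2e^{-\Pi/2}\sum_{i\in B}\sup_{|z|\le x}f_{A\cap I,i}(z).
\]
Now use $z^2\lesssim\sqrt L\,\chi(z)$ for $0\le z\le2x$, average over $v$, and sum by means of \eqref{loc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_upper}}

We begin with an outline. Proposition \ref{p_bdd} treats bounded innovations by a martingale embedding. Proposition \ref{p_trunc} restores the large innovations by Lemma \ref{l_pert}(i), which is enough when $q>4$. When $q\le4$ the large innovations can be too frequent for this, and we remove them one series at a time by Lemma \ref{l_pert}(ii).

For serially independent errors, $\Delta$ stands in this subsection for $\Delta_1+\Delta_4+m^{-1/2}+L/m$. Put
\[
N=mp,\qquad x_K=\frac K{\sqrt N}+\frac{K^2}{m\sqrt p}.
\]
Each bound below is trivial unless its right side is at most a small constant. We may therefore assume that $N$ is large and that
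\begin{equation}\label{stand}
L^3\le p,\qquad n\le N^{q/2},\qquad N^{-1/4}\le m^{-1/2}\vee p^{-1/2}\le\Delta\le1.
\end{equation}
We may also assume that each filter has finite support. Indeed, moving its tail to lag $0$ preserves Assumption \ref{a2}, and bounds on $d(S,Z)$ pass to weak limits.

\begin{proposition}[Bounded innovations]\label{p_bdd}
Fix $0<\nu<1$. If $|\eta|\le K$ and $m_4=\EE\eta^4$, then
\[
d(S,Z)\lesssim\bar\Delta:=\Delta+Lm_4/m+N^\nu x_K.
\]
\end{proposition}

\begin{proof}
Assume $\bar\Delta\le1$, so that $m_4\le m\wedge K^2$. Put
\[
\eps=\bar\Delta N^{-\nu/2},\qquad\delta=\bar\Delta/\sqrt L,\qquad\kappa=20/\nu,\qquad r=\kappa+L.
\]

\textit{Step 1: embedding.} Let $(\mu_s)_{s\ge0}$ be the Fleming--Viot process on $[-K,K]$ without mutation, started at the law of $\eta$ \cite{FV}. It takes values in probability measures. For continuous $f,g$, the integrals $\mu_s(f)$ and $\mu_s(g)$ are continuous martingales with covariation $\Cov_{\mu_s}(f,g)\,ds$. It follows that $\EE\Var_{\mu_s}f=e^{-s}\Var f(\eta)$. So $\mu_s$ converges to a point mass, whose location has the law of $\eta$.

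Run an independent copy for each $(t,j)$, and let $\eta_{t,j}$ be its limit. Suppressing $j$, write $\eta_t(s)$ for the mean of $\mu_s^t$, and $\Gamma_t,\Gamma_t'$ for the variances of $x$ and $x^2$ under $\mu_s^t$. Then
\begin{equation}\label{gam}
\EE\Gamma_t=e^{-s},\quad\Gamma_t\le K^2,\quad\EE\Gamma_t'\le m_4e^{-s},\quad\Gamma_t'\le K^4,\quad\EE\eta_t(s)^4\le m_4.
\end{equation}
The conditional expectation $S_s$ of $S$ at time $s$ is a continuous martingale with $S_0=0$. Its covariation rate is
\[
\tau_s(i,k)=\frac1{2p}\sum_{j,t}\Cov_{\mu_s^{t,j}}(f_i^{t,j},f_k^{t,j}),
\]
where
\[
f_i^{t,j}(x)=2x\,w_j(i-t)\sum_{t'\ne t}w_j(i-t')\eta_{t',j}(s)+x^2w_j(i-t)^2.
\]
Put $a_s=2e^{-s}(1-e^{-s})$ and $d_j(i,k)=\sum_tw_j(i-t)^2w_j(k-t)^2$. By independence,
\[
\EE\tau_s=\frac1p\sum_j\Big\{a_s(R_j^2-d_j)+\tfrac12e^{-s}(m_4-1)d_j\Big\}.
\]
By \eqref{w}, $|d_j|_{\max}\lesssim1/m$ and $[d_j]_h\lesssim h/m^2$. So Lemma \ref{l_cov} gives, for $\Theta_s=\tau_s-a_s\Xi$,
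\begin{equation}\label{bias}
|\EE\Theta_s|_{\max}\lesssim e^{-s}\frac{b_m+m_4}m,\qquad[\EE\Theta_s]_h\lesssim e^{-s}\Big(\frac{b_h}m+\frac{m_4h}{m^2}\Big).
\end{equation}
The terms with $b_m$ and $b_h$ are absent for serially independent errors.

\textit{Step 2: fluctuations.} For $h<h_0$, a functional of type $h$ is an increment $f\mapsto f((a+1)h)-f(ah)$. A functional of type $h_0$ is an evaluation $f\mapsto f(ah_0)$. Apply a functional of type $h$ to $i\mapsto f_i^{t,j}(x)$. By \eqref{w}, the result is a sum of at most two terms
\[
u_t(2xX_t+x^2u_t'),\qquad X_t=\sum_{t'\ne t}u'_{t'}\eta_{t'}(s).
\]
Here $u,u'$ have $\ell^\infty$ norms $O(m^{-1/2})$ and $\ell^2$ norms $O(1)$, and one of them has $\ell^2$ norm $O(\sqrt{h/m})$. In particular $\sum_tu_t^2u_t'^2\lesssim h/m^2$. The sum over $t$ of the variances of such a term under $\mu_s^t$ is at most $8\N$, where
\[
\N=\sum_tu_t^2\Gamma_tX_t^2+\sum_tu_t^2u_t'^2\Gamma_t' .
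\]
Put $\theta_h=e^{-s/2}\sqrt{h/m}$, and note that $\sqrt p\,x_K=K/\sqrt m+K^2/m$. We claim that
\begin{equation}\label{NN}
\|\N\|_2\lesssim\theta_h^2+\theta_h\sqrt p\,x_K,\qquad\|\N\|_r\lesssim r\theta_h^2+r^3px_K^2 .
\end{equation}

By \eqref{gam}, the second sum in $\N$ has mean $O(\theta_h^2)$, standard deviation $O(\theta_hK^2/m)$ and summands $O(K^4/m^2)$. So it satisfies both bounds, by \eqref{ros}.

For the first sum, any subsum $X$ of $\sum_tu_t'\eta_t(s)$ satisfies
\[
\|X^2\|_2\lesssim z:=|u'|_2^2+|u'|_2\sqrt{m_4/m}\lesssim|u'|_2 .
\]
Also $z':=\EE[\Gamma_t\eta_t(s)^2]\le Ke^{-s/2}\sqrt{m_4}$. For $t\ne t'$, split the term $t'$ off $X_t$ and the term $t$ off $X_{t'}$. Independence gives
\[
\EE[\Gamma_tX_t^2\Gamma_{t'}X_{t'}^2]\lesssim(e^{-s}z+z'u_t'^2)(e^{-s}z+z'u_{t'}'^2),\qquad\EE[\Gamma_t^2X_t^4]\lesssim K^2e^{-s}z^2 .
\]
The $L^2$ norm of the first sum is thus at most a constant times
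\[
e^{-s}z|u|_2^2+z'h/m^2+Ke^{-s/2}z|u|_2/\sqrt m\lesssim\theta_h^2+\theta_hK/\sqrt m .
\]
For its $L^r$ norm, \eqref{ros} gives
\[
\big\|\max_t|X_t|\big\|_{4r}\lesssim\sqrt r\,|u'|_2+rK/\sqrt m,\qquad\Big\|\sum_tu_t^2\Gamma_t\Big\|_{2r}\lesssim e^{-s}|u|_2^2+rK^2/m.
\]
H\"older's inequality completes the proof of \eqref{NN}.

Now apply functionals of types $h_1\le h_2$ to the two arguments of $\tau_s-\EE\tau_s$. The result is an average of $p$ independent centered terms, which we bound by the Cauchy--Schwarz inequality and \eqref{NN}. We have $r^2p^{1/r-1}\lesssim\sqrt{r/p}$ because $p\ge L^3$. Moreover $x_K$ and $(x_K/\sqrt p)^{1/2}$ are at most $\eps$. By \eqref{ros}, the $L^r$ norm of the result is at most a constant times
\[
\sqrt{L/p}\;\theta_{h_1}\theta_{h_2}+L^4N^{1/\kappa}(\theta_{h_2}\eps+\eps^2).
\]
There are $O(n/h)$ relevant functionals of type $h$, and $(n/h)^{1/r}\lesssim(m/h)^{1/\kappa}$. Every evaluation is a signed sum of $O(1)$ functionals of each type. The same holds for an increment over a lag less than $4h$, using only types at most $4h$. Summing over $h_1,h_2$ and absorbing logarithms, we obtain
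\begin{equation}\label{fluct}
\big\|[\tau_s-\EE\tau_s]_h\big\|_r\lesssim e^{-s}\sqrt{L/p}\,(h/m)^{3/4}+N^{4/\kappa}(\theta_h\eps+\eps^2).
\end{equation}
The same bound with $h=m$ holds for $|\tau_s-\EE\tau_s|_{\max}$.

\textit{Step 3: interpolation.} Let $\zeta$ be uniform on $[-1,1]$, and let $\zeta$, $Z$, $\xi$ and the embedding be independent. Put
\[
\sigma_s^2=2e^{-s}-e^{-2s}+\eps^2,\qquad U_s=S_s+\sigma_sZ+\eps\xi+\delta\zeta\One .
\]
Let $s_*=C\log N$ with $C$ large, and $\varrho=\sup_{s\le s_*}d(U_s,U_0)$. Since $(\sigma_s^2)'=-a_s$, It\^o's formula and the heat equation give
\[
\frac d{ds}\PP(U_s\le y)=\tfrac12\EE\langle\Theta_s,\nabla^2\Phi(Y)\rangle,\qquad Y=y-S_s-\delta\zeta\One,
\]
where $\Phi$ is taken with $\sigma=\sigma_s$. Averaging over $\zeta$ and then comparing $U_s$ with $U_0$, we find
\[
\EE D_A(Y)\le\frac1{2\delta}\PP\Big(\big|\max_{i\in A}(U_s(i)-y_i)\big|\le2\delta\Big)\lesssim\sqrt L\,(1+\varrho/\bar\Delta).
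\]
Insert \eqref{bias} and \eqref{fluct} into Lemma \ref{l_hess}, and use
\[
\sigma_s\ge e^{-s/2}\vee\eps,\qquad\lambda_h(\theta_h\eps+\eps^2)\lesssim\eps\sqrt{\log n},\qquad\sum_hb_hh^{-1/2}\lesssim\sum_{k\le m}k^{-\beta-1/2}.
\]
This gives
\[
\varrho\lesssim(1+\varrho/\bar\Delta)^{1-1/\kappa}\int_0^{s_*}\big(e^{-s/4}\bar\Delta+N^{6/\kappa}\eps\big)ds\lesssim\bar\Delta\,(1+\varrho/\bar\Delta)^{1-1/\kappa},
\]
and hence $\varrho\lesssim\bar\Delta$.

Finally, $\EE(S(i)-S_s(i))^2\lesssim e^{-s}$ and $\eps\sqrt{\log N}\lesssim\delta$. Thus $|U_0-Z|_\infty$ and $|U_{s_*}-S|_\infty$ are $O(\delta)$ outside an event of probability $O(1/N)$. The claim follows from \eqref{couple}.
\end{proof}

For a truncation level $K$, we represent the innovations as
\[
\eta=(1-\iota)\eta^\circ+\iota\eta^\bullet,\qquad\ell=2\iota|\eta^\bullet|\ge|\eta-\eta^\circ|.
\]
Here $\iota,\eta^\circ,\eta^\bullet$ are independent, and $\iota$ is Bernoulli with mean $\varpi=\PP(|\eta|>K)$. The variables $\eta^\circ$ and $\eta^\bullet$ have the laws of $\eta$ given $|\eta|\le K$ and given $|\eta|>K$. We have
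\[
\varpi\lesssim K^{-q},\qquad\EE\ell^k\lesssim K^{k-q}\ \ (1\le k\le q),\qquad|\Var\eta^\circ-1|\lesssim K^{2-q}.
\]
A superscript $\circ$ marks an object built from the $\eta^\circ_{t,j}$ and centered at its own mean. Since $\sum_lw_j(l)=0$, we have $\EE W_j^\circ=0$. By Bernstein's inequality,
\begin{equation}\label{bern}
\PP\big(\max_{j}|W_j^\circ|_\infty>B_K\big)\le N^{-2},\qquad B_K=C\big(\sqrt{\log N}+Km^{-1/2}\log N\big).
\end{equation}

\begin{proposition}[Rare large innovations]\label{p_trunc}
Fix $0<\nu<1$ and $\T\subset\ZZ$. Replace $\eta_{t,j}$ by $\eta^\circ_{t,j}$ for $t\notin\T$, and center $S$ at its new mean. Suppose that $\sum_{t\in\T}\omega_{I\cap\I,j}(t)\lesssim\sqrt m\,K^q/N$ for all $j$ and all windows $I$. Then
\[
d(S,Z)\lesssim\bar\Delta:=\Delta+LK^{4-q}/m+N^\nu(x_K+K^{2-q}).
\]
\end{proposition}

\begin{proof}
Assume $\bar\Delta\le1$. The standardized version of $\eta^\circ$ is $O(K)$ and has fourth moment $O(1+K^{4-q})$. Apply Proposition \ref{p_bdd} to it, and remove the factor $\Var\eta^\circ$ by \eqref{couple}. This gives $d(S^\circ,Z)\lesssim\bar\Delta$.

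Let $e_I=\sum_j\sum_{t\in\T}\omega_{I\cap\I,j}(t)\ell_{t,j}$, which is independent of the $\eta^\circ_{t,j}$. The hypothesis gives $\|e_I\|_2\lesssim K/\sqrt m$. The centerings of $S$ and $S^\circ$ therefore differ by $O(x_K)$. Outside the event in \eqref{bern},
\[
|S(i)-S^\circ(i)|\le v_i+Cx_K,\qquad v_i=(2B_Ke_I+e_I^2)/\sqrt p\quad(i\in I).
\]
Here $\EE|v|_I\lesssim x_K\log N$. Condition on $v$, replace $S^\circ$ by $Z$, and apply Lemma \ref{l_pert}(i) with exponent $\nu/q$. It remains to show that $\sum_I\PP(|v|_I>c\sqrt L)\lesssim\bar\Delta$.

If $T\le N^{\nu/2}$, this follows from Markov's inequality. Otherwise $L\asymp\log N$. Since $K^2/m\le\sqrt p\,N^{-\nu}$ and $L\le p$, we then have $B_K\lesssim(pL)^{1/4}$. So $|v|_I>c\sqrt L$ forces $e_I>x:=c'(pL)^{1/4}$. Truncate the summands of $e_I$ at $x/k$ and use Chernoff's bound, as in \cite{Nagaev}. For fixed $k$,
\[
\PP(e_I>x)\le\sum_{j,t}\PP\big(\omega_{I,j}(t)\ell>x/k\big)+(3\,\EE e_I/x)^k\lesssim pm^{1-q/2}(pL)^{-q/4}+N^{-k\nu/2}.
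\]
The first term equals $\Delta_4/T$. The second is at most $1/(TN)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $a=1/2-1/q$. First take $K=N^{1/q}$ and $\T=\ZZ$ in Proposition \ref{p_trunc}. Both $K^{4-q}/m$ and $K^{2-q}$ are at most $x_K^2$, so
\[
d(S,Z)\lesssim\Delta+N^\nu x_K,\qquad x_K=N^{-a}+\sqrt p\,N^{-2a}.
\]
If $q>4$, then $a>1/4$ and $x_K\lesssim\Delta N^{1/4-a}$ by \eqref{stand}. If $p\le N^a$, then $x_K\lesssim\Delta N^{-a/2}$. In both cases a small $\nu$ finishes the proof.

From now on let $q\le4$ and $p>N^a$.

\textit{Step 1: parameters.} Put
\[
\eps=\Delta N^{-\nu},\qquad K^2=m\sqrt p\,\eps,\qquad H=m^{1-q/2}p^{1-q/4}=L^{q/4}\Delta_4/T.
\]
Write $X\preceq Y$ if $X\lesssim N^{C\nu}Y$ with $C$ depending only on $q$. Since $p>N^a$, a fixed negative power of $p$ outweighs such factors once $\nu$ is small.

We have $x_K\lesssim\Delta N^{-\nu/2}$ and $LK^{4-q}/m\le LH\lesssim\Delta$. Also $TH\preceq\Delta$ and $NK^{-q}\preceq H\Delta^{-q/2}$. Consequently
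\begin{equation}\label{par1}
NK^{-q}\preceq\Delta^{-1},\qquad nK^{-q}\preceq p^{-1/2},\qquad n^{2/q}/m=(TH)^{2/q}p^{1/2-2/q}\preceq1 .
\end{equation}
We claim that, for some $c_q>0$ depending only on $q$,
\begin{equation}\label{par2}
K^{2-q}+\sqrt p\,K^{1-q}+K^{2-q}\frac{n^{2/q}}{m\Delta}\preceq\Delta p^{-c_q}.
\end{equation}
Since $1/m\le\Delta^2$, each of the three terms is $\preceq HT^{2/q}\Delta^{-x}p^{-z/2}$, where $(x,z)$ equals, respectively,
\[
\big(\tfrac q2-1,\,1\big),\qquad\big(\tfrac{q-3}2,\,\tfrac12\big),\qquad\big(\tfrac q2+\tfrac4q-2,\,1\big).
\]
For $2<q<4$ we have $x<z$ and $HT^{2/q}\preceq\Delta$. For $q=4$ we have $x=z$, and $H=1/m\le\Delta^2$ gives $HT^{1/2}\preceq\Delta^{3/2}$. In both cases \eqref{par2} follows from $p^{-1/2}\le\Delta\le1$. In particular, the bound in Proposition \ref{p_trunc} with exponent $\nu/2$ is $O(\Delta)$.

\textit{Step 2: one series.} Let $X_j=(W_j^2-\EE W_j^2)/\sqrt{2p}$. Let $G=\sigma Z+\eps\xi$ be independent of the data, with $1/4\le\sigma\le1$. We show that
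\begin{equation}\label{one}
d(G+X_j,\,G+X_j^\circ)\lesssim\Delta/p .
\end{equation}
Drop the index $j$. Condition on $(\eta_t^\circ)$, and apply Lemma \ref{l_pert}(ii) with threshold $y-X^\circ$ and $v=X^\circ-X$.

For an interval $U$ of length $O(h)$, with $h\lesssim m$, put $e=\sum_t\omega_U(t)\ell_t$ and $e'=\sum_t\omega_U'(t)\ell_t\le2e$. By \eqref{par1} we have $mK^{-q}\le1$. Rosenthal's inequality and \eqref{w} therefore give
\[
\EE e^2\lesssim K^{2-q},\qquad\EE e'^2\lesssim(h/m)K^{2-q},\qquad\EE e^q\lesssim m^{1-q/2},
\]
\[
\EE(ee')^{q/2}\lesssim\EE[e'e^{q-1}]\lesssim\sum_t\omega_U'(t)\big(m^{(1-q)/2}\,\EE\ell^q+\EE\ell\;\EE e^{q-1}\big)\lesssim hm^{-q/2}.
\]
We may take $V=C(e^2+|W^\circ|_\infty e+K^{2-q})/\sqrt p$, with $U$ a window. Moreover
\[
\osc_Uv\lesssim\big(ee'+|W^\circ|_\infty e'+e\osc_UW^\circ\big)/\sqrt p .
\]
Given $\eta^\circ$, the variable $\eta$ has mean $(1-\varpi)\eta^\circ+\varpi\EE\eta^\bullet$ and variance $\varpi\Var\eta^\bullet+\varpi(1-\varpi)(\EE\eta^\bullet-\eta^\circ)^2$. The constant terms cancel in $v$, and $\varpi|\EE\eta^\bullet|\lesssim K^{1-q}$. Hence
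\[
\big|\EE[v\mid\eta^\circ]\big|_\infty\lesssim\frac{K^{1-q}}{\sqrt p}\Big(1+|W^\circ|_\infty^2+\max_i\sum_tw(i-t)^2(\eta_t^\circ)^2\Big).
\]
By \eqref{w} and the $q$th moment, $\EE\max_{i,t}w(i-t)^2(\eta_t^\circ)^2\lesssim n^{2/q}/m$. So \eqref{maxi} and \eqref{par1} show that the last bracket has expectation $\preceq1$, and that
\[
\EE\max_U(\osc_UW^\circ)^2\preceq h/m+n^{2/q}/m .
\]
Finally, $B_K\lesssim p^{1/4}$. Outside the event in \eqref{bern} we thus have
\[
T\,\PP(V>c\sqrt L\mid\eta^\circ)\lesssim T(pL)^{-q/4}\,\EE e^q\lesssim\Delta_4/p .
\]
Use $\chi(x)\le x^{q/2}$ for the terms $e^2$ and $ee'$, and $\chi(x)\le x^2$ for the others. Note that $\sum_h\lambda_hh/m\lesssim1$ and $\sum_h\lambda_h\preceq1/\Delta$. Averaging over $\eta^\circ$ gives
\[
p\,d(G+X,G+X^\circ)\lesssim N^{-1}+\Delta_4+T^\nu H+N^{C\nu}\Big(K^{2-q}+\sqrt p\,K^{1-q}+K^{2-q}\frac{n^{2/q}}{m\Delta}\Big).
\]
Since $T^\nu H\lesssim\Delta_4$, this and \eqref{par2} prove \eqref{one}.

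\textit{Step 3: two halves.} Split the series into two halves, and write $S=S_{(1)}+S_{(2)}$ accordingly. Write $\approx$ for distance $O(\Delta)$ in $d$. This relation is preserved by adding an independent vector, and $\sigma Z\approx G$ by \eqref{couple}.

Let $n'=np^{1/4}$. Call a series of the second half \emph{light} if $|\eta_{t,j}|\le K$ for $-n'\le t\le n$. By \eqref{par1}, a series fails to be light with probability at most $1/8$. So the set $\J$ of light series has at least $p/4$ elements, except with probability $O(1/p)$. Condition on such a set $\J$.

The light series are as in Proposition \ref{p_trunc}, with $\T=\{t<-n'\}$ and $|\J|$ in place of $p$. Its hypothesis holds by \eqref{par1}, because
\[
\sum_{t\in\T}\omega_{I\cap\I,j}(t)\lesssim\sqrt m\sum_{k>n'}|\alpha_{k,j}|\lesssim\sqrt m\,\Delta p^{-\beta/4}.
\]
Here we used $m^{-\beta}\le\Delta_3$. For serially independent errors the sum vanishes.

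Thus $\sum_{j\in\J}X_j\approx G$ up to a deterministic shift, with $\sigma^2=|\J|/p$. Replace this sum by $G$, apply \eqref{one} to each series of the first half in turn, and then undo the replacement. This gives $S\approx S_{(1)}^\circ+S_{(2)}$.

By Proposition \ref{p_trunc} with $\T=\emptyset$, each of $S_{(1)}^\circ$ and $S_{(2)}^\circ$ is within $O(\Delta)$ of the corresponding multiple of $Z$. Take $G\approx S_{(1)}^\circ$, and apply \eqref{one} to the second half. We conclude that
\[
S\approx G+S_{(2)}\approx G+S_{(2)}^\circ\approx Z. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_lower}}

The upper bound is Theorem \ref{thm_upper}. For the lower bound we exhibit a model for each term. Throughout, $L$ is large, $u_0=\sqrt{2L}$, and $o(1)$ refers to $L\to\infty$, uniformly in $m$ and $p$.

\begin{lemma}[Location of the maximum]\label{l_loc}
\leavevmode
\begin{itemize}
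\item[(i)] $\PP(|Z|_\infty>u_0+L^{-1/3})\lesssim1/L$.
\item[(ii)] Let $p\ge L^2$. Suppose that the innovations are Gaussian and that all series share a filter with $R_j(0)=1+O(1/L)$. Then $\|\,|S|_\infty\|_4\lesssim\sqrt L$, and $\PP(|S|_\infty>(1+\nu)u_0)\lesssim1/L$ for fixed $\nu>0$.
\item[(iii)] There is an interval $J=[u_-,u_+]$ of length $O(L^{-1/2})$ with $|u_--u_0|\le1$ and $\PP(\max Z\in J)\ge0.9$. The maximum of $Z$ over $2m$ consecutive points exceeds $u_-$ with probability $20/T$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii), an increment over lag $h$ has $\|\cdot\|_L$-norm $O(\sqrt{Lh/m})$. For $S$ this follows from Bernstein's inequality. By dyadic chaining, all increments over lags at most $m/L^4$ are at most $L^{-1/2}$, outside an event of probability $e^{-L}$. Chaining over all lags gives the moment bound. The tail bounds follow from a union bound over a grid of $O(TL^4)$ points. For $S$ we use that a standardized $\chi^2_p$ variable exceeds $\sqrt{2x}+2x/\sqrt p$ in absolute value with probability at most $2e^{-x}$.

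For (iii), let $\pi(u)$ be the probability that the maximum of $Z$ over $2m$ consecutive points exceeds $u$. Define $u_\pm$ by $\pi(u_-)=20/T$ and $\pi(u_+)=1/(20T)$. Alternate intervals of length $2m$ are independent, so $\PP(\max Z\le u_-)\le e^{-4}$. A union bound gives $\PP(\max Z>u_+)\le1/20$.

The Gaussian isoperimetric inequality gives $\pi(u_-+x)\le\Psi(\Psi^{-1}(20/T)+x)$ for $x\ge0$. Hence $u_+-u_-\lesssim L^{-1/2}$. Finally, $\Psi(u_-)\le20/T$ and (i) give $|u_--u_0|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Let $S^0$ denote $S$ for Gaussian white noise.

\textit{Step 1: the term $\Delta_4$.} Put $x^2=12m\sqrt{pL}$ and $\varpi=c\min\{x^{-q},1/(np)\}$, with $c$ small. Take serially independent errors $\eta=\sqrt{1-\varpi x^2}\,\eta'+\eta''$. Here $\eta'$ is standard normal, and the independent jump $\eta''$ equals $\pm x$ with probability $\varpi/2$ each and is $0$ otherwise. Assumption \ref{a1} holds for small $c$. The statistic depends on $(n-1)p$ innovations, so the expected number of jumps is $\theta=(n-1)p\varpi\asymp1\wedge\Delta_4$, and $\theta\le c$.

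Let $u\le2\sqrt L$ be the median of $\max Z$. If there is no jump, then
\[
S=(1-\varpi x^2)S^0-\varpi x^2\sqrt{p/2},\qquad\text{where }\varpi x^2\sqrt p\lesssim\theta\sqrt L/T.
\]
By Lemma \ref{l_anti}, the conditional probability of $\{\max S\le u\}$ is then at most $1/2+\rho^*+o(\theta)$.

If there is exactly one jump, choose $i$ whose contrast contains it. Then $S(i)$ has conditional mean at least $4\sqrt L$ and conditional variance $O(\sqrt L)$. So the conditional probability of $\{\max S\le u\}$ is $o(1)$.

Exactly one jump occurs with probability between $\theta(1-\theta)$ and $\theta$, and two or more occur with probability at most $\theta^2$. Therefore
\[
\tfrac12-\rho^*\le\PP(\max S\le u)\le\tfrac12-\tfrac\theta2+\rho^*+2\theta^2+o(\theta).
\]
This gives $\rho^*\gtrsim1\wedge\Delta_4$.

\textit{Step 2: the case $p<L^{5/2}$.} Put $u=u_0+L^{-1/3}$ and $x=u\sqrt{2/p}\ge L^{-3/4}$. Stirling's formula applied to the $\chi^2_p$ density gives
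\[
\PP(S^0(i)>u)\gtrsim\frac{\exp\{-\frac p2(x-\log(1+x))\}}{\sqrt p\,(1+x)}\ge\frac{\exp\{-\frac{u^2}2(1-c(x\wedge1))\}}{\sqrt p\,(1+x)}\gtrsim\frac{e^{c'L^{1/4}}}T.
\]
At least $T/4$ of the $S^0(i)$ are independent, so $\PP(\max S^0\le u)=o(1)$. By Lemma \ref{l_loc}(i), $\rho^*\ge1/2$. From now on let $p\ge L^{5/2}$.

\textit{Step 3: the terms $\Delta_1$ and $\Delta_3$.} Take Gaussian innovations and the common filter
\[
\alpha_k=-a_0(1\wedge\Delta_3^{-1})k^{-\beta-1}\quad(1\le k\le m),\qquad\alpha_0=1+\sum_{k=1}^m|\alpha_k|.
\]
Assumption \ref{a2} holds if the constant $a_0$ is small. Let $\gamma$ be as in Lemma \ref{l_cov}. Since $|\alpha_k|$ is decreasing, $|\alpha_k|\le-\gamma(k)\le\alpha_0|\alpha_k|$ for $1\le k\le m$. Writing $R=R_j$, we have
\[
R(l)-R_0(l)=\sum_{k=1}^m|\gamma(k)|\{2R_0(l)-R_0(l+k)-R_0(l-k)\}.
\]
So $e_0:=R(0)-1=3\sum_{k=1}^mk|\gamma(k)|/m$ satisfies $Le_0\asymp1\wedge\Delta_3$, and $|R-R_0|\le e_0$. It follows that $R(l)-R(0)R_0(l)\le e_0(1-R_0(l))$. Both $R(l)$ and $R_0(l)$ are positive for $|l|\le m/2$. Treating this range and $|l|>m/2$ separately, we obtain the one-sided bound
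\begin{equation}\label{side}
R(l)^2-R(0)^2\,\Xi(l)\le Ce_0|l|/m .
\end{equation}

Gaussian integration by parts gives $\EE[S(i)f(S)]=\sum_k\EE[\tau_{ik}\partial_kf(S)]$, where
\[
\tau_{ik}=R(i-k)\,\frac1p\sum_jW_j(i)W_j(k).
\]
We have $\EE\tau=R^2$. The matrix $\Theta=\tau-\Xi$ vanishes on far pairs, and
\[
\Theta_{ii}=R(0)^2-1+R(0)\sqrt{2/p}\,S(i).
\]
Functionals of types $h_1,h_2$ applied to $\tau$ give an average of $p$ independent terms with subexponential norm $O(\sqrt{h_1h_2}/m)$. Bernstein's inequality and the chaining in Proposition \ref{p_bdd} therefore give \eqref{fluct} for $\tau$, with $s=\eps=0$.

Put $\Lambda=e_0+\sqrt{L/p}\lesssim L^{-3/4}$ and $\delta=L^{-1/2}$. Let $\zeta$ be uniform on $[-1,1]$, with $\zeta,S,Z$ independent. For a threshold path $u(t)$ to be chosen, define
\[
U=\sqrt t\,S+\sigma Z,\qquad\sigma=\sqrt{1-t},\qquad P(t)=\PP(\max U+\delta\zeta\le u(t)).
\]
Take $\eps=0$ and $Y=(u(t)-\delta\zeta)\One-\sqrt t\,S$. Then
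\[
P'(t)=\tfrac12\EE\langle\Theta,\nabla^2\Phi(Y)\rangle+u'(t)\,\EE D_\I(Y).
\]
We use \eqref{ident}. The average of $D_A(Y)$ over $\zeta$ is at most $1/(2\delta)$. By Lemma \ref{l_tie}(iii), \eqref{side} and \eqref{fluct}, the off-diagonal part has expectation at most $C\sqrt L\Lambda/\sigma$. With $i_*$ the maximizer of $U$, this gives
\begin{equation}\label{Pprime}
P'(t)\le\frac1{2\delta}\EE\Big[\One_{|\max U-u(t)|\le\delta}\Big\{u'(t)-\frac{\Theta_{i_*i_*}Z_{i_*}}{2\sigma}\Big\}\Big]+\frac{C\sqrt L\Lambda}\sigma .
\end{equation}
Fix a small $t_0>0$ and put $\nu=t_0/4$. Suppose that $|S|_\infty\vee|Z|_\infty\le(1+\nu)u_0$ and $\max U\ge(1-\nu)u_0$. Then
\[
\sqrt t\,S(i_*)\ge(1-\sigma-2\nu)u_0,\qquad\sigma Z_{i_*}\ge(1-\sqrt t-2\nu)u_0 .
\]
So there are absolute constants $c_1,C_1$ such that $\Theta_{i_*i_*}Z_{i_*}/(2\sigma)$ is at least
\[
\begin{cases}
c_1\sqrt L\Lambda,&t\in[1/3,2/3],\\
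0,&t\in[t_0,1-t_0]\setminus[1/3,2/3],\\
-C_1\sqrt L\Lambda/\sigma,&\text{otherwise}.
\end{cases}
\]
Take this lower bound as $u'(t)$, and let $u(0)=u$ with $|u-u_0|\le2$. For small $t_0$ we have $u(1)\ge u+c\sqrt L\Lambda$. For large $L$ we have $u(t)-\delta\ge(1-\nu)u_0$ for all $t$.

The integrand in \eqref{Pprime} is then nonpositive unless $|S|_\infty\vee|Z|_\infty>(1+\nu)u_0$. By Lemma \ref{l_loc} and the Cauchy--Schwarz inequality, this event contributes $O(\sqrt L\Lambda/\sigma)$. Integrating over $t$ gives $P(1)\le P(0)+C\sqrt L\Lambda$, and hence
\[
\rho^*\ge\PP\big(u<\max Z+\delta\zeta\le u+c\sqrt L\Lambda\big)-C\sqrt L\Lambda .
\]
By Lemma \ref{l_loc}(iii) and the pigeonhole principle, some admissible $u$ makes this probability $\gtrsim1\wedge L\Lambda$. Also $\sqrt L\Lambda\lesssim L^{-1/4}(1\wedge L\Lambda)$. Therefore $\rho^*\gtrsim1\wedge(\Delta_1+\Delta_3)$.

\textit{Step 4: the term $\Delta_2$.} By Steps 1 and 3, we may assume that $\Delta_2\ge C_2(\Delta_1+\Delta_3+\Delta_4)$ for a large constant $C_2$. This excludes $\beta<1/2$. It forces $L\lesssim m/C_2^2$ if $\beta>1/2$, and $L\lesssim\log^2(2m)$ if $\beta=1/2$. In this step $o(1)$ refers to $C_2\wedge L\to\infty$. The last assertion of Theorem \ref{thm_upper} gives
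\[
d_0:=d(S^0,Z)=o(\Delta_2),\qquad\text{and also }\Delta_2=o(1).
\]
Let $\mathcal H=\{1\}$ if $\beta>1/2$. If $\beta=1/2$, let $\mathcal H$ be the set of powers of two in $[m^{1/4},m^{1/2}]$. Put $a_h=a_0h^{-\beta}$ and $x=\sum_{h\in\mathcal H}a_h\sqrt{h/m}$. Then
\[
x\sqrt L\asymp\Delta_2,\qquad x\lesssim\sqrt{h/m}\le L^{-1/2}\quad(h\in\mathcal H).
\]
Let $S^1$ be built from the same innovations as $S^0$, with the filter $\alpha_{2h}=-a_h$ for $h\in\mathcal H$ and $\alpha_0=1+\sum_{h\in\mathcal H}a_h$. For weights that sum to one,
\[
\Big(\sum_k\alpha_kz_k\Big)^2=\sum_k\alpha_kz_k^2-\frac12\sum_{k,l}\alpha_k\alpha_l(z_k-z_l)^2.
\]
Hence
\[
S^1(i)=S^0(i)+\sum_{h\in\mathcal H}a_h\{S^0(i)-S^0(i-2h)\}+E(i),
\]
where the $\chi^2$ tail bound gives
\[
\EE|E|_\infty\lesssim\Big(\sqrt{\log n}+\frac{\log n}{\sqrt p}\Big)\sum_{h\in\mathcal H}\frac{a_hh}m=o(x).
\]
Let $M=\max S^0$, attained at $i_*$. Let $\mathcal B$ be the event that $i_*$ is among the first $2m$ points of $\I$. By Lemma \ref{l_loc}(iii), $\PP(\mathcal B,\,M\ge u_-)=o(1)$.

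The gap $S^0(i_*)-S^0(i_*-2h)$ is nonnegative unless $i_*-2h\notin\I$, and this can happen only on $\mathcal B$. The negative gaps cost at most
\[
E'=\sum_{h\in\mathcal H}a_h\osc_{[m-2h,m+2h]}S^0,
\]
and $\|E'\|_2\lesssim x$ by chaining.

Next we show that the gaps are not too small. Let $x_h=c_2\sqrt{h/m}$ with $c_2$ small, and cover $J$ by $O(1/(x_h\sqrt L))$ intervals of length $x_h$. Suppose that $\mathcal B$ fails, that $M$ lies in one of these intervals, and that the gap at $h$ is at most $x_h$. Let $A$ be the class of $h$-blocks containing $i_*$. Then the maxima of $S^0$ over $A$ and over $A-2h$ both lie in a fixed interval of length $2x_h$.

Points of these two sets are more than $h$ apart. By Lemma \ref{l_tie}(iii), the two corresponding maxima of $Z$ have joint density at most $C(\sqrt{Lm/h}+L)\lesssim\sqrt{Lm/h}$. Passing from $Z$ to $S^0$ costs at most $4d_0$ for each interval and class. Thus
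\[
\PP\big(\mathcal B^c,\ M\in J,\ S^0(i_*)-S^0(i_*-2h)\le x_h\big)\lesssim\frac{x_h^2\sqrt{Lm/h}+d_0}{x_h\sqrt L}\lesssim c_2+\frac{o(1)}{c_2}.
\]
Choose $c_2$ small, and then $C_2$ and $L$ large. For each $h\in\mathcal H$, with probability at least $1/2$, the event $\mathcal B$ fails, $M\in J$, and the gap exceeds $x_h$.

Let $\phi(z)$ be $\sqrt L$ times the length of $(-\infty,z]\cap[u_-,u_++L^{-1/2}]$. This function is nondecreasing, bounded by a constant and $\sqrt L$-Lipschitz, and it vanishes below $u_-$. Since $\max S^1\ge S^1(i_*)$ and $\sum_ha_hx_h=c_2x\le L^{-1/2}$,
\[
\EE\phi(\max S^1)-\EE\phi(M)\ge\sqrt L\,\Big\{\frac{c_2x}2-\EE|E|_\infty-\|E'\|_2\,\PP(\mathcal B,\,M\ge u_-)^{1/2}\Big\}\gtrsim\Delta_2 .
\]
Both models belong to the class, so the left side is $O(\rho^*)$. Hence $\rho^*\gtrsim\Delta_2$, which completes the proof.
\end{proof}

\end{document}
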